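\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Lang}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\vartheta_{\bm P}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ldim}{\dim_{\mathrm{loc}}}

\title{The multifractal formalism for random substitutions without recognisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

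\begin{document}
\begin{abstract}
We prove that the frequency measure of every primitive, geometrically compatible random substitution satisfies the multifractal formalism at every exponent, and that its $L^q$-spectrum exists as a limit for every real $q$.
This class contains all compatible and all constant length random substitutions, and no separation condition is imposed.
For an arbitrary primitive random substitution and every $q>0$, we give an inflation word formula for the $L^q$-spectrum and verify the formalism at both one-sided derivatives.
Two examples show that this is sharp: in general the formalism can fail between these derivatives, and the limit need not exist for negative $q$.
In the compatible case, we also prove that the $L^q$-spectrum is continuously differentiable on $(0,\infty)$.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{substitution} replaces every letter of a finite alphabet by a fixed word.
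In a \emph{random substitution}, each letter instead draws its replacement from a finite list, independently of all other letters.
Godr\`eche and Luck \cite{GL} used such rules to model disordered quasicrystals.
Iterating a primitive rule produces a subshift, usually of positive entropy, and the limiting frequencies of words define an ergodic measure on it, the \emph{frequency measure} \cite{GS}.

Much is known about the entropy of these systems.
Topological entropy was expressed through the iterated images of letters by Gohlke \cite{Goh} for compatible rules, by Mitchell \cite{Mit} for rules of constant length, and by Gohlke and Mitchell \cite{GM} for the tiling flows of geometrically compatible rules.
The entropy of frequency measures was treated in \cite{GMRS}.

The multifractal analysis of frequency measures was begun by Mitchell and Rutar \cite{MR}.
They determined the $L^q$-spectrum for $q\ge0$ under compatibility.
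They obtained the whole spectrum, and the multifractal formalism, under the further assumption of \emph{recognisability}, which asks that each sequence can be desubstituted in only one way.
To our knowledge these are the strongest results so far.
Recognisability fails for both standard examples, random Fibonacci and random period doubling.

In this paper we remove recognisability altogether, and weaken compatibility to geometric compatibility.
We also determine what survives when only primitivity is assumed.

\subsection{Local dimensions and $L^q$-spectra}
Let $\mu$ be a shift-invariant measure whose support is a subshift $X$.
Write $\Lang^n$ for the set of words of length $n$ occurring in $X$, and $\mu[u]$ for the measure of the cylinder of a word $u$.
The \emph{$L^q$-spectrum} of $\mu$ is the concave function
\[
 \tau(q)=\liminf_{n\to\infty}-\frac1n\log S_n(q),\qquad S_n(q)=\sum_{u\in\Lang^n}\mu[u]^q .
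\]
The \emph{local dimension} at $x$, when it exists, and the \emph{multifractal spectrum} are
\[
 \ldim(\mu,x)=\lim_{n\to\infty}\frac{-\log\mu[x_{[-n,n]}]}{2n+1},\qquad
 f(\alpha)=\dimH\{x\in X:\ldim(\mu,x)=\alpha\},
\]
with $\dimH\varnothing=-\infty$.
The \emph{multifractal formalism} holds at $\alpha$ if $f(\alpha)$ equals the concave conjugate $\tau^*(\alpha)=\inf_{q\in\R}(q\alpha-\tau(q))$.
We write $\tau^+$ and $\tau^-$ for the right and left derivatives, and $\partial\tau(q)=[\tau^+(q),\tau^-(q)]$.

\subsection{Random substitutions}
A random substitution $\tP$ on an alphabet $\A$ assigns to each letter $a$ a finite set $\vartheta(a)$ of non-empty words, its \emph{realisations}, together with positive probabilities summing to one.
It acts independently on the letters of a word $v$.
After $k$ iterations we obtain a random word $\tP^k(v)$ with values in a set $\vartheta^k(v)$, and we put
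\[
 P_k(v,w)=\PP[\tP^k(v)=w].
\]
For a letter $a$, the elements of $\vartheta^k(a)$ are the \emph{inflation words} of level $k$.

The rule is \emph{compatible} if, for each $a$, the words in $\vartheta(a)$ are permutations of one another.
It is \emph{geometrically compatible} \cite{GMRS} if there are $\lambda>1$ and tile lengths $L_a>0$ such that
\[
 L(w)=\lambda L_a\quad\text{for all }a\in\A,\ w\in\vartheta(a),\qquad\text{where }L(w)=\sum_iL_{w_i}.
\]
In other words, it is a random inflation rule for tilings of the line.
Primitive rules which are compatible, or in which all realisations have one common length, are geometrically compatible.

\subsection{Statement and discussion of main results}
From now on $\mu$ is the frequency measure of a primitive random substitution; see Section~\ref{s:prelim} for the definitions.
Mitchell and Rutar ask what happens without compatibility, whether $\tau$ is differentiable, what $\tau(q)$ is for $q<0$, and whether recognisability can be relaxed \cite[\S1.4, questions (1)--(4)]{MR}.
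Our first result extends their inflation word description \cite[Theorem~A]{MR} to every primitive rule.

\begin{itheorem}\label{t:positive}
Let $\tP$ be a primitive random substitution and let $q>0$.
\begin{enumerate}
\item[(a)] The limit defining $\tau(q)$ exists, and
\[
 \tau(q)=\liminf_{n\to\infty}-\frac1n\log\ \sup_{k\ge0,\ a\in\A}\ \sum_{w\in\A^n}P_k(a,w)^q .
\]
\item[(b)] If $\alpha=\tau^+(q)$ or $\alpha=\tau^-(q)$, then $f(\alpha)=\tau^*(\alpha)$.
Moreover, there is an ergodic measure $\nu$ with $\dimH\nu=\tau^*(\alpha)$ such that $\ldim(\mu,x)=\alpha$ for $\nu$-almost every $x$.
\end{enumerate}
\end{itheorem}

For compatible rules, differentiability was known at $q=1$, and on $(0,\infty)$ under the disjoint set condition or the identical set condition with identical production probabilities \cite[Corollaries~B and~C]{MR}.
These conditions are not needed.

\begin{itheorem}\label{t:diff}
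If $\tP$ is primitive and compatible, then $\tau$ is continuously differentiable on $(0,\infty)$.
\end{itheorem}

Our principal result covers all $q$ and all $\alpha$.
We write $u\triangleleft w$ if $u$ is a subword of $w$.

\begin{itheorem}\label{t:main}
Let $\tP$ be a primitive and geometrically compatible random substitution.
\begin{enumerate}
\item[(a)] The limit defining $\tau(q)$ exists for every $q\in\R$.
For any letter $a$ it equals $\lim_kt_k$, where $t_k$ is the real solution of
\[
 \sum_{w\in\vartheta^k(a)}\PP[w\triangleleft\tP^{2k}(a)]^q\,e^{t_k|w|}=1 .
\]
\item[(b)] We have $f(\alpha)=\tau^*(\alpha)$ for every $\alpha\in\R$.
In particular, the set of local dimensions is the closed interval with endpoints $\lim_{q\to\pm\infty}\tau(q)/q$.
\end{enumerate}
\end{itheorem}

Part (b) was known for compatible and recognisable rules \cite[Theorem~D]{MR}.
It includes the endpoints and the decreasing branch of the spectrum, and assumes no differentiability.
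In (a), the probability that $w$ \emph{occurs} replaces the probability that it is \emph{produced}.
Some such change is necessary for $q<0$, by \cite[Example~5.2]{MR}.
In Section~\ref{ss:explicit} we find closed forms for all $q$ in three cases left open in \cite{MR}.
One of them shows that $\tau$ need not be analytic without recognisability.

One would like Theorem~\ref{t:main} to hold for every primitive rule.
Both of its parts fail in that generality, which also shows that Theorem~\ref{t:positive} is sharp.

\begin{itheorem}\label{t:counter}
\leavevmode
\begin{enumerate}
\item[(a)] There are a primitive random substitution and $q>0$ such that $f<\tau^*$ on a non-degenerate subinterval of $\partial\tau(q)$.
\item[(b)] For every $q_0<0$ there is a primitive random substitution for which the limit defining $\tau(q)$ exists for no $q\le q_0$.
\end{enumerate}
\end{itheorem}

The proofs start from an upper decoupling estimate for $\mu$, of the kind considered in \cite{CJPS}.
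Given this estimate, Theorem~\ref{t:positive}(b) follows the subadditive theory of Cao, Feng and Huang \cite{CFH,FH}.
As in the work of Heurteaux \cite{Heu} and Feng and Lau \cite{FL}, differentiability comes from a partition function estimate that is sharp up to constants.

To reach negative $q$, one usually joins arbitrary words across short gaps, as in \cite{Fen,CJPS}.
Here the hierarchy can force gaps as long as the words themselves.
We fill these gaps with words from smaller scales, adapting the argument behind the uniform subadditive ergodic theorems of Damanik and Lenz \cite{DL,Len}.
We also produce each word by an almost optimal desubstitution, so that its measure is controlled from both sides.

\subsection{Further work}
The following questions are not settled here.
\begin{enumerate}
\item For compatible rules with the disjoint set condition, does the closed form of \cite[Corollary~B]{MR} hold for all $q<0$?
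We prove this only for random period doubling.
\item Can $\tau$ have a corner at some $q\le0$ for a compatible rule?
\item Is there an effective rate of convergence in Theorem~\ref{t:main}(a) when $q<0$?
\end{enumerate}

\section{Preliminaries}\label{s:prelim}
We fix notation, and then record the three facts about frequency measures on which everything else rests.
The symbols $C$ and $c$ denote positive constants whose values may change.

\subsection{Symbolic notation and dimension}
Let $d=\#\A$, and let $S$ be the left shift.
We write $|u|$ for the length of $u$ and $|w|_u$ for the number of occurrences of $u$ in $w$.
As in \cite{MR}, the metric on $\A^\Z$ is such that the ball of radius $e^{-(2n+1)}$ about $x$ is the cylinder of $x_{[-n,n]}$.
An ergodic measure $\nu$ then has $\dimH\nu=h(\nu)$, its entropy.

Suppose that, for every $x\in F$ and all large $n$, the word $x_{[-n,n]}$ lies in a given set of at most $e^{s(2n+1)}$ words.
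Then $\dimH F\le s$.
For large $n$, at most $e^{n(q\alpha-\tau(q)+(|q|+1)\epsilon)}$ words $u\in\Lang^n$ satisfy $|\log\mu[u]+\alpha n|\le\epsilon n$.
This gives the standard bound \cite[Proposition~2.3]{MR}
\begin{equation}\label{e:upper}
 f(\alpha)\le\tau^*(\alpha)\qquad(\alpha\in\R).
\end{equation}

\subsection{Primitive random substitutions}
The rule $\tP$ is \emph{primitive} if the matrix $(\EE|\tP(b)|_a)_{a,b}$ is primitive and its Perron--Frobenius eigenvalue $\lambda$ exceeds $1$.
We assume this throughout, and let $(R_a)$ be the right eigenvector with $\sum R_a=1$.
In the geometrically compatible case $(L_a)$ is a left eigenvector for $\lambda$, which we normalise by $\sum R_aL_a=1$.

A word is \emph{legal} if it is a subword of an inflation word.
We write $\Lang$ for the set of legal words, and $X$ for the set of sequences all of whose subwords are legal.
By primitivity, a given legal word occurs in some element of $\vartheta^r(a)$ for every letter $a$ and all large $r$.

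A \emph{derivation} of level $k$ from $v$ is the ordered forest recording $k$ successive substitutions.
Its roots are at level $k$ and spell $v$.
The children of each node spell a realisation of its letter, and the leaves are at level $0$.
Let $p_*$ be the least probability of a realisation, and $\ell$ the greatest length of one.

\subsection{Frequency measures}
By \cite{GS}, the limits
\[
 \mu[u]=\lim_{N\to\infty}\frac{\EE|\tP^N(a)|_u}{\EE|\tP^N(a)|}
\]
exist, are independent of $a$, and define an ergodic measure $\mu$ with support $X$.
It satisfies $\mu[a]=R_a$, and $\mu[u]>0$ for all $u\in\Lang$.

Fix $k\ge0$.
Let $y_1y_2\cdots$ have law $\mu$, and grow independent random derivations of level $k$ from its letters.
Let $W_i$ be the word spelled by the leaves below $y_i$, and put $z=W_1W_2\cdots$.
Note that $\EE|W_1|=\lambda^k$.
The next lemma is the renormalisation identity of \cite{GS}.

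\begin{lemma}[Renormalisation]\label{l:renorm}
For every word $u$ of length $n$,
\begin{equation}\label{e:renorm}
 \mu[u]=\lambda^{-k}\,\EE\sum_{j=1}^{|W_1|}\mathbf 1\{z_{[j,j+n-1]}=u\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $E(v)$ be the expected number of occurrences of $u$ in $\tP^k(v)$ that start below the first letter of $v$.
Sorting occurrences by the letter of $\tP^N(a)$ below which they start gives
\[
 \EE|\tP^{N+k}(a)|_u=\sum_{v\in\Lang^n}E(v)\,\EE|\tP^N(a)|_v+O(1).
\]
Divide by $\EE|\tP^{N+k}(a)|\sim\lambda^k\EE|\tP^N(a)|$ and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{l:basic}
There is $c_0>0$ such that, for all $v\in\Lang$, all words $u$ and all $k,n\ge0$,
\begin{align}
 \PP[u\triangleleft\tP^k(v)]&\le|v|\,\lambda^k\mu[u]/\mu[v],\label{e:occur}\\
 \PP[|\tP^k(v)|\le n]&\le e^{n-c_0k|v|}.\label{e:short}
\end{align}
\end{lemma}
\begin{proof}
Restrict \eqref{e:renorm} to the event that $y$ begins with $v_i\cdots v_{|v|}$, which has probability at least $\mu[v]$.
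It follows that $u$ occurs in $\tP^k(v)$, starting below $v_i$, with probability at most $\lambda^k\mu[u]/\mu[v]$.
Summing over $i$ gives \eqref{e:occur}.

Lengths never decrease under substitution.
For some $r$, they increase in any $r$ steps with conditional probability bounded away from zero.
Hence $\EE e^{-|\tP^k(a)|}\le e^{-c_0k}$ for some $c_0>0$ and all $a$ and $k$.
Independence and Markov's inequality give \eqref{e:short}.
\end{proof}

\section{$L^q$-spectra of frequency measures}
We first compare $\mu$ with a submultiplicative function on words.
We then prove Theorem~\ref{t:positive} in Sections~\ref{ss:formula} and~\ref{ss:equilibrium}, and Theorem~\ref{t:diff} in Section~\ref{ss:diff}.

\subsection{A submultiplicative majorant}
For $u\in\Lang$ define
\[
 \bar\mu(u)=\sup_{u'}\frac{\mu[u'u]}{\mu[u']},\qquad I(u)=-\log\bar\mu(u),
\]
where $u'$ ranges over the legal words and the empty word.
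Then $\mu[u]\le\bar\mu(u)\le1$ and $\bar\mu(uv)\le\bar\mu(u)\bar\mu(v)$.
Thus
\begin{equation}\label{e:super}
 0\le I(u)\le-\log\mu[u],\qquad I(uv)\ge I(u)+I(v),
\end{equation}
and in particular $I(u)\le I(w)$ whenever $u\triangleleft w$.

\begin{proposition}\label{p:decouple}
Let $\epsilon,\kappa>0$.
For all large $n$ and all $u\in\Lang^n$, both $\bar\mu(u)$ and $\sup_{K,a}P_K(a,u)$ are at most
\[
 e^{\epsilon n}\mu[u]+e^{-\kappa n}.
\]
\end{proposition}
\begin{proof}
Choose $\delta>0$ with $(\lambda/p_*)^\delta<e^\epsilon$, and an integer $m$ with $c_0\delta m\ge\kappa+1$.
Put $k=\lceil\delta n\rceil$, and let $\gamma>0$ be the least measure of a legal word of length at most $m+1$.

Fix a non-empty $u'\in\Lang$ and $j\ge1$, and put $t=j+|u'|-1$.
In the setting of Lemma~\ref{l:renorm}, condition on $y$ and on the realisations chosen at all ancestors of the first $t$ leaves.
This determines whether $j\le|W_1|$ and $z_{[j,t]}=u'$.
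The subtrees to the right of the ancestral line of leaf $t$ remain independent, with their original laws.
Let $y_i$ be the root of this line, and put $v=y_i\cdots y_{i+m}$.

If $z_{[t+1,t+n]}=u$, there are two possibilities.
The first is that $|W_{i+1}\cdots W_{i+m}|<n$.
By \eqref{e:short}, this has conditional probability at most $e^{-\kappa n}$.
The second is that $u$ is a prefix of the part of $W_i\cdots W_{i+m}$ to the right of the line.
A fresh derivation from $v$ makes the same $k$ choices along that line with probability at least $p_*^k$.
So, by \eqref{e:occur}, the second possibility has conditional probability at most
\[
 p_*^{-k}\,\PP[u\triangleleft\tP^k(v)]\le(m+1)\gamma^{-1}(\lambda/p_*)^k\mu[u]\le e^{\epsilon n}\mu[u]
\]
for large $n$.
Summing over $j$ and applying \eqref{e:renorm} to $u'u$ and to $u'$ proves the bound for $\bar\mu(u)$.

For $K\le k$, the bound for $P_K(a,u)$ follows from \eqref{e:occur}.
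For $K>k$, condition on $v=\tP^{K-k}(a)$, and use \eqref{e:occur} if $|v|\le m$ and \eqref{e:short} otherwise.
\end{proof}

\subsection{$L^q$-spectra for positive $q$}\label{ss:formula}
\begin{proof}[Proof of Theorem~\ref{t:positive}(a)]
Put $\bar S_n=\sum_{u\in\Lang^n}\bar\mu(u)^q$ and $G_n=\sup_{k,a}\sum_{w\in\A^n}P_k(a,w)^q$.
Since $S_n(q)\ge d^{-qn}$, Proposition~\ref{p:decouple} with $\kappa$ large gives
\[
 S_n(q)\le\bar S_n\le e^{o(n)}S_n(q),\qquad G_n\le e^{o(n)}S_n(q).
\]
The sequence $\bar S_n$ is submultiplicative, so the limit defining $\tau(q)$ exists.
Moreover, $T:=\liminf-n^{-1}\log G_n\ge\tau(q)$.

Conversely, let $t<T$, and choose $B\ge1$ with $G_n\le Be^{-tn}$ for all $n\ge1$.
Fix a small $\delta>0$ and a large $\kappa$.
Choose $m$ with $c_0\delta m\ge\kappa+1$, and apply \eqref{e:renorm} with $k=\lceil\delta n\rceil$.
Given $y$, the event $|W_2\cdots W_{m+1}|<n$ is independent of $W_1$.
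By \eqref{e:short}, it contributes at most $e^{-\kappa n}$ to $\mu[u]$.

Outside this event, the occurrence of $u$ lies in $W_1\cdots W_{m+1}$.
Record $y_1\cdots y_{m+1}$ and the ancestral lines of the first and last letters of the occurrence, including the realisations chosen along them.
There are $e^{O(k)}$ possible records.
A record determines a list of at most $N=2k\ell+m+2$ nodes, namely the two end leaves and the nodes hanging between the two lines.
These nodes have prescribed letters $b_i$ and levels $k_i$.
Their subtrees are independent, and their leaves, read in order, spell the occurrence.
Therefore
\[
 \mu[u]\le e^{-\kappa n}+\sum_{\sigma\in\Sigma_n}\prod_iP_{k_i}(b_i,u^{(i)}),
\]
where $\sigma$ consists of a record and a way of cutting a word of length $n$ into the corresponding number of pieces $u^{(i)}$.

For large $n$ we have $N\le3\ell\delta n$.
Hence $\#\Sigma_n\le e^{\eta n}$, where $\eta\to0$ as $\delta\to0$.
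Bounding the sum by its largest term times the number of terms, and summing over $u$, we get
\[
 S_n(q)\le(e^{\eta n}+1)^q\bigl(d^ne^{-q\kappa n}+e^{\eta n}B^Ne^{-tn}\bigr).
\]
Let $n\to\infty$, then $\kappa\to\infty$ and $\delta\to0$.
This gives $\tau(q)\ge t$.
\end{proof}

\subsection{Equilibrium states}\label{ss:equilibrium}
We use the subadditive variational principle \cite{CFH} in the following form.
If $\phi>0$ is a function on $\Lang$ with $\phi(uv)\le\phi(u)\phi(v)$, then
\[
 \lim_{n\to\infty}\frac1n\log\sum_{u\in\Lang^n}\phi(u)=\sup_\nu\Bigl(h(\nu)+\lim_{n\to\infty}\frac1n\int\log\phi(x_{[1,n]})\,d\nu\Bigr),
\]
where $\nu$ ranges over the invariant probability measures on $X$.
The first half of the next proof follows \cite{FH}.

\begin{proof}[Proof of Theorem~\ref{t:positive}(b)]
Put $\chi(\nu)=\lim n^{-1}\int I(x_{[1,n]})\,d\nu\in[0,\infty]$.
The limit is increasing along powers of $2$, so $\chi$ is lower semicontinuous and respects ergodic decompositions.
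Entropy is upper semicontinuous on a subshift.
Taking $\phi=\bar\mu^q$, we obtain
\[
 \tau(q)=\min_\nu\,\bigl(q\chi(\nu)-h(\nu)\bigr)\qquad\text{for all }q>0.
\]
In particular, a minimiser at $q$ has $\chi(\nu)\in\partial\tau(q)$.

Let $\alpha=\tau^\pm(q)$, and take minimisers $\nu_j$ at points $q_j\ne q$ tending to $q$ from the corresponding side.
Then $\chi(\nu_j)\to\alpha$ and $h(\nu_j)\to q\alpha-\tau(q)$.
By semicontinuity, any limit point is a minimiser at $q$ with $\chi=\alpha$.
Almost all of its ergodic components are minimisers, so their values of $\chi$ lie in $\partial\tau(q)$.
These values average to the endpoint $\alpha$.
Hence there is an ergodic $\nu$ with $\chi(\nu)=\alpha$ and $h(\nu)=q\alpha-\tau(q)=\tau^*(\alpha)$.

By Kingman's theorem, $I(x_{[1,n]})/n$ and $I(x_{[-n,0]})/n$ tend to $\alpha$ almost everywhere.
So $\liminf I(x_{[-n,n]})/(2n+1)\ge\alpha$ by \eqref{e:super}.
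For the reverse inequality, fix $\epsilon>0$ and choose $m$ such that
\[
 G=\{x:I(x_{[0,n]})\le(\alpha+\epsilon)n\text{ for all }n\ge m\}
\]
has positive measure.
By Birkhoff's theorem, for almost every $x$ and all large $n$ there is $j\in[n,(1+\epsilon)n]$ with $S^{-j}x\in G$.
Then $I(x_{[-n,n]})\le I(x_{[-j,n]})\le(\alpha+\epsilon)(2+\epsilon)n$.

Thus $I(x_{[-n,n]})/(2n+1)\to\alpha$ almost everywhere.
Proposition~\ref{p:decouple} with $\kappa>\alpha$ now gives $\ldim(\mu,x)=\alpha$ for $\nu$-almost every $x$.
Hence $f(\alpha)\ge\dimH\nu=\tau^*(\alpha)$, and \eqref{e:upper} completes the proof.
\end{proof}

\subsection{Differentiability under compatibility}\label{ss:diff}
In this subsection $\tP$ is compatible.
The words in $\vartheta^k(a)$ then have a common length, asymptotic to $\lambda^kL_a$.
Put $Z_k(a,q)=\sum_wP_k(a,w)^q$.
The bounds in \cite[Theorem~A]{MR} state that
\begin{equation}\label{e:MR}
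 \Bigl|\sum_aR_a\log Z_k(a,q)+\lambda^k\tau(q)\Bigr|\le|\tau(q)|\qquad(q\ge0,\ k\ge1).
\end{equation}
By \eqref{e:occur}, $\limsup_k\lambda^{-k}\log Z_k(a,q)\le-L_a\tau(q)$ for each $a$.
Comparing with \eqref{e:MR}, we see that
\begin{equation}\label{e:letter}
 \lambda^{-k}\log Z_k(a,q)\to-L_a\tau(q)\qquad(a\in\A,\ q>0).
\end{equation}

Fix $q>0$, and put $\alpha=\tau^+(q)$ and $\beta=\tau^-(q)$.
Let $\eta_{k,a}$ be the law of $-\lambda^{-k}\log P_k(a,w)$ when $w$ is chosen with probability $P_k(a,w)^q/Z_k(a,q)$.
A derivation of level $k$ from a letter has $O(\lambda^k)$ nodes, so these laws are supported in a fixed compact interval.

\begin{lemma}\label{l:atoms}
There is $c_1>0$ such that, for every $a$, every weak limit point of $(\eta_{k,a})_k$ is supported in $[\alpha L_a,\beta L_a]$ and has an atom of mass at least $c_1$ at each endpoint.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $\eta_{k,a}\to\eta_a$ for every $a$.
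We have
\[
 \int e^{-s\xi}\,d\eta_{k,a}(\xi)=Z_k(a,q+s\lambda^{-k})/Z_k(a,q).
\]
Take $s=\pm t\lambda^k$ with $t>0$ small.
Markov's inequality and \eqref{e:letter} show that $\eta_{k,a}$ gives vanishing mass to the complement of any neighbourhood of $[\alpha L_a,\beta L_a]$.

Now fix $s>0$.
Since $\lambda^k(\tau(q+s\lambda^{-k})-\tau(q))\to s\alpha$, the estimate \eqref{e:MR} gives
\[
 \sum_aR_a\log\int e^{-s(\xi-\alpha L_a)}\,d\eta_a(\xi)\ge-2|\tau(q)|.
\]
Every term on the left is non-positive.
Letting $s\to\infty$ gives $\eta_a(\{\alpha L_a\})\ge\exp(-2|\tau(q)|/R_a)$.
The same argument with $s<0$ treats $\beta L_a$.
\end{proof}

If $\alpha<\beta$, we can move the first tile of an inflation word from one atom to the other at bounded cost.
Doing this at different depths creates too many atoms.

\begin{proof}[Proof of Theorem~\ref{t:diff}]
Suppose that $\alpha<\beta$.
Fix $a$ and a sequence of levels $K$ along which $\eta_{K,a}\to\eta$.
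Fix $j\ge1$ and write $K=k+j$.
Let $E_b(w')$ be the probability that $\tP^j(a)$ begins with $b$ and that $k$ further substitutions turn its remaining letters into $w'$.
Then
\begin{equation}\label{e:split}
 P_K(a,W)=\sum_{(b,w,w'):\ ww'=W}P_k(b,w)E_b(w').
\end{equation}
Since $b$ determines $|w|$, there is at most one non-zero term for each $b$.

For every $W$ and every non-zero term $\pi$ of \eqref{e:split}, place mass $\pi^q/Z_K(a,q)$ at the point $-\lambda^{-K}\log\pi$.
Call the resulting measure $\tilde\eta_K$.
As each term is a product,
\[
 \tilde\eta_K=\sum_b\eta'_{K,b}*\zeta_{K,b},
\]
where $\eta'_{K,b}$ is the image of $\eta_{k,b}$ under multiplication by $\lambda^{-j}$, and the $\zeta_{K,b}$ are measures of mass at most $1$ on a fixed compact interval.
Pass to a further subsequence along which all these measures converge, so that $\tilde\eta=\sum_b\eta'_b*\zeta_b$.

We claim that
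\begin{equation}\label{e:compare}
 d^{-q}\eta\le\tilde\eta\le d\,\eta .
\end{equation}
The first inequality holds because some term of \eqref{e:split} lies between $P_K(a,W)/d$ and $P_K(a,W)$.
For the second, the terms with $\pi<e^{-K}P_K(a,W)$ carry total mass at most $de^{-qK}$.
Every other term is placed within $K\lambda^{-K}$ of $-\lambda^{-K}\log P_K(a,W)$, and there are at most $d$ of them for each $W$.

By Lemma~\ref{l:atoms}, $\eta'_b$ is supported in $\lambda^{-j}[\alpha L_b,\beta L_b]$ and has atoms of mass at least $c_1$ at both endpoints.
By \eqref{e:compare}, $\tilde\eta$ is supported in $[\alpha L_a,\infty)$ and has an atom of mass at least $d^{-q}c_1$ at $\alpha L_a$.
It follows that each $\zeta_b$ is supported in $[\xi_b,\infty)$, where $\xi_b=\alpha(L_a-\lambda^{-j}L_b)$, and that $\zeta_b(\{\xi_b\})\ge d^{-q-1}c_1$ for some $b$.
Pairing this atom with the upper atom of $\eta'_b$ gives
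\[
 \eta\bigl(\{\alpha L_a+(\beta-\alpha)\lambda^{-j}L_b\}\bigr)\ge d^{-q-2}c_1^2 .
\]
As $j$ varies we obtain infinitely many atoms of $\eta$ with mass bounded below, which is impossible.
So $\tau$ is differentiable on $(0,\infty)$, and its derivative is continuous by concavity.
\end{proof}

\section{Geometric compatibility and the multifractal formalism}
In this section $\tP$ is geometrically compatible, and we prove Theorem~\ref{t:main}.
We define a closed convex set $\K$ of pairs $(\alpha,h)$ that can be realised by inflation words.
Proposition~\ref{p:coarse} shows that $\K$ contains every pair seen by legal words along some sequence of lengths.
Proposition~\ref{p:moran} shows that every pair in $\K$ is seen by a set of points at all scales.

\subsection{Families of inflation words}
Every $w\in\vartheta^k(v)$ has $L(w)=\lambda^kL(v)$, so $|w|\asymp\lambda^k|v|$.
Hence a derivation of level $k$ from $v$ has $O(\lambda^k|v|)$ nodes, and
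\begin{equation}\label{e:cheap}
 P_k(v,w)\ge e^{-C\lambda^k|v|}\qquad(w\in\vartheta^k(v)).
\end{equation}
A legal word $u$ occurs in some element of $\vartheta^k(v)$, with $v$ legal, $|v|\le2$ and $\lambda^k=O(|u|)$.
So \eqref{e:occur}, \eqref{e:cheap} and Proposition~\ref{p:decouple} give
\begin{equation}\label{e:uniform}
 \mu[u]\ge e^{-C|u|},\qquad I(u)=-\log\mu[u]+o(|u|),
\end{equation}
uniformly in $u\in\Lang$.

\begin{definition}
Fix $(\alpha,h)\in\R^2$.
A \emph{family} of level $k$ over $v\in\Lang$ is a non-empty set $U\subset\vartheta^k(v)$ of words of a common length $n$.
Its \emph{defect} is the least $D\ge0$ such that, for all $w\in U$,
\[
 P_k(v,w)\ge e^{-\alpha n-D},\qquad I(w)\ge\alpha n-D,\qquad\#U\ge e^{hn-D}.
\]
Let $D_k(v)$ be the least defect of such a family.
We call a family attaining it \emph{optimal}.
\end{definition}

The first condition bounds $\mu[w]$ from below using one desubstitution.
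The second bounds it from above, and so controls all the others.
All three conditions pass to concatenations, the second by \eqref{e:super}.
Using also \eqref{e:cheap}, we obtain
\begin{equation}\label{e:glue}
 D_k(vv')\le D_k(v)+D_k(v'),\qquad D_{k+j}(a)\le D_k(v'')+C\lambda^j,
\end{equation}
whenever $vv'\in\Lang$ and $v''\in\vartheta^j(a)$.

\begin{lemma}[Filling]\label{l:fill}
There is $\Delta=\Delta(\alpha,h)\in[0,\infty)$ such that, for every $v\in\Lang$,
\[
 \lim_{k\to\infty}\frac{D_k(v)}{\lambda^kL(v)}=\Delta .
\]
\end{lemma}
\begin{proof}
Put $\Delta_k=\max_aD_k(a)/(\lambda^kL_a)$.
By \eqref{e:glue}, $D_k(v)\le\Delta_k\lambda^kL(v)$ for all $v\in\Lang$, and therefore $\Delta_{k+j}\le\Delta_k+C\lambda^{-k}$ for all $j$.
So $\Delta_k$ converges to a finite limit $\Delta$, which bounds the upper limit in the statement.

Let $\Delta'$ be the lower limit for a given $v$.
Choose $r$ such that, for every $a$, some word in $\vartheta^r(a)$ contains $v$.
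Splitting that word into $v$ and its remaining letters gives
\[
 D_{k+r}(a)\le D_k(v)+\Delta_k\lambda^k\bigl(\lambda^rL_a-L(v)\bigr)+C\lambda^r .
\]
Divide by $\lambda^{k+r}L_a$, maximise over $a$, and let $k\to\infty$ along a subsequence realising $\Delta'$.
With $\theta_a=L(v)/(\lambda^rL_a)>0$, we get
\[
 \Delta\le\max_a\bigl(\theta_a\Delta'+(1-\theta_a)\Delta\bigr).
\]
Hence $\Delta\le\Delta'$.
\end{proof}

Define $\K=\{(\alpha,h):\Delta(\alpha,h)=0\}$.

\begin{lemma}\label{l:convex}
The set $\K$ is closed and convex.
\end{lemma}
\begin{proof}
Changing $\alpha$ and $h$ by at most $\epsilon$ changes the defect of a family by at most $\epsilon$ times the length of its words.
So $\Delta$ is continuous and $\K$ is closed.

Let $(\alpha,h)=t(\alpha_0,h_0)+(1-t)(\alpha_1,h_1)$, where $0<t<1$ and both pairs lie in $\K$.
Take any $v\in\Lang$.
Over its first $s$ letters use level-$k$ families that are optimal for $(\alpha_0,h_0)$, and over the rest use families optimal for $(\alpha_1,h_1)$.
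Let $n_0$ and $n_1$ be the lengths of the two parts.

As $s$ runs from $0$ to $|v|$, the quantity $n_0-t(n_0+n_1)$ changes sign in steps of size $O(\lambda^k)$.
So it is $O(\lambda^k)$ for some $s$.
For this $s$, the concatenated family has defect at most $C\lambda^k+|v|\,o(\lambda^k)$ with respect to $(\alpha,h)$, where $C$ is independent of $v$.
By Lemma~\ref{l:fill}, $\Delta(\alpha,h)\le C/L(v)$.
Since $v$ can be arbitrarily long, $\Delta(\alpha,h)=0$.
\end{proof}

\subsection{From legal words to inflation words}
\begin{proposition}\label{p:coarse}
Suppose that, along some sequence $n\to\infty$, there are non-empty sets $V_n\subset\Lang^n$ such that $\#V_n=e^{hn+o(n)}$ and $\mu[u]=e^{-\alpha n+o(n)}$ uniformly for $u\in V_n$.
Then $(\alpha,h)\in\K$.
\end{proposition}
\begin{proof}
Fix $\delta\in(0,1)$, and choose $k=k(n)$ with $\lambda^k\le\delta n<\lambda^{k+1}$.
The constants $C$ below are independent of $\delta$.
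In \eqref{e:renorm}, let $v$ be the prefix of $y$ whose letters have descendants in the occurrence of $u$.
The word below $v$ has the form $sus'$, so
\[
 \mu[u]\le\sum_{(v,s,s')}P_k(v,sus'),
\]
where $v\in\Lang$, $|v|\le C/\delta$, and $s,s'$ are possibly empty words of length at most $C\lambda^k$.
For large $n$ there are at most $e^{C\lambda^k}$ such triples.
So each $u\in V_n$ has a triple with $P_k(v,sus')\ge e^{-C\lambda^k}\mu[u]$, and a proportion at least $e^{-C\lambda^k}$ of the words in $V_n$ share the same one.

The corresponding words $sus'$ form a family of level $k$ over $v$.
Their length is $n+O(\lambda^k)$, and $I(sus')\ge I(u)=\alpha n+o(n)$ by \eqref{e:uniform}.
Therefore
\[
 D_k(v)\le C\lambda^k+o(n)\le C\delta n+o(n),\qquad\text{while}\qquad\lambda^kL(v)=L(sus')\ge cn .
\]
For fixed $\delta$ there are finitely many possible $v$, so one of them occurs for infinitely many $n$.
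Lemma~\ref{l:fill} gives $\Delta(\alpha,h)\le C\delta$, and $\delta$ was arbitrary.
\end{proof}

\subsection{Points with prescribed local dimension}
\begin{proposition}\label{p:moran}
Let $(\alpha,h)\in\K$.
There are a compact set $E\subset X$ and a probability measure $\nu$ on $E$ with the following property.
If $\Lambda$ is $[-n,n]$ or $[-n,n+1]$ and $N=\#\Lambda$, then uniformly for $x\in E$,
\[
 \mu[x_\Lambda]=e^{-\alpha N+o(N)},\qquad\nu\{x':x'_\Lambda=x_\Lambda\}\le e^{-hN+o(N)} .
\]
In particular, $f(\alpha)\ge h$ and $\limsup_N-N^{-1}\log S_N(q)\le q\alpha-h$ for all $q\in\R$.
\end{proposition}
\begin{proof}
Fix a letter $a$.
Choose $r$ and non-empty words $s,t$ with $sat\in\vartheta^r(a)$.
Replacing the middle letter by $sat$ a total of $J$ times shows that every word
\begin{equation}\label{e:stage}
 s^{(J-1)}\cdots s^{(0)}\,a\,t^{(0)}\cdots t^{(J-1)},\qquad s^{(j)}\in\vartheta^{jr}(s),\quad t^{(j)}\in\vartheta^{jr}(t),
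\end{equation}
belongs to $\vartheta^{Jr}(a)$.

Put $k_j=\lfloor jr/2\rfloor$.
For each $j$, fix one word in $\vartheta^{jr-k_j}(s)$ and one in $\vartheta^{jr-k_j}(t)$.
Over each letter of these two words, fix an optimal family of level $k_j$.
List all these families in the order prescribed by \eqref{e:stage} as $(U_i)_{i\in\Z}$, with $U_0=\{a\}$.
Let $E$ consist of all sequences $\cdots w_{-1}w_0w_1\cdots$ with $w_i\in U_i$ and $w_0$ at the origin.
Then $E\subset X$, and the position of each tile $w_i$ is the same for all points of $E$.
Let $\nu$ be the product of the uniform measures on the $U_i$.

Let $J$ be least such that \eqref{e:stage} covers $\Lambda$, so that $\lambda^{Jr}=O(N)$.
The tiles in \eqref{e:stage} have length $O(\sqrt N)$.
By \eqref{e:cheap}, the fixed choices above these tiles have probability at least $e^{-O(\sqrt N)}$.
Since $(\alpha,h)\in\K$, the defect of $U_i$ divided by the length of its words tends to $0$ as $|i|\to\infty$.
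So the tiles meeting $\Lambda$ have total defect $o(N)$.

We now use the three conditions in the definition of the defect.
The first, applied to the tiles meeting $\Lambda$, gives $\PP[x_\Lambda\triangleleft\tP^{Jr}(a)]\ge e^{-\alpha N-o(N)}$.
By \eqref{e:occur}, $\mu[x_\Lambda]\ge e^{-\alpha N-o(N)}$.
The second, applied to the tiles inside $\Lambda$ and combined with \eqref{e:super}, gives $\mu[x_\Lambda]\le e^{-\alpha N+o(N)}$.
The third, applied to the same tiles, gives the bound on $\nu$.

Every point of $E$ thus has local dimension $\alpha$, and $\dimH E\ge h$ by the mass distribution principle.
Finally, there are at least $e^{hN-o(N)}$ distinct words $x_\Lambda$, which gives the bound on $S_N(q)$.
\end{proof}

\subsection{Proof of the multifractal formalism}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $q\in\R$ and a sequence of lengths $n$ realising the lower limit $\tau(q)$.
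By \eqref{e:uniform}, the numbers $-n^{-1}\log\mu[u]$ lie in a fixed compact interval.
Divide it into $O(\sqrt n)$ intervals of length $n^{-1/2}$, and let $V_n\subset\Lang^n$ be the class contributing most to $S_n(q)$.
Along a subsequence, the hypotheses of Proposition~\ref{p:coarse} hold for a pair with $q\alpha-h=\tau(q)$.
Together with Proposition~\ref{p:moran}, this proves that
\begin{equation}\label{e:legendre}
 \lim_{n\to\infty}-\frac1n\log S_n(q)=\tau(q)=\min_{(\alpha,h)\in\K}(q\alpha-h).
\end{equation}

Let $g(\alpha)=\max\{h:(\alpha,h)\in\K\}$, with $g(\alpha)=-\infty$ if there is no such $h$.
By Proposition~\ref{p:moran} and \eqref{e:uniform}, pairs in $\K$ satisfy $0\le\alpha\le C$ and $h\le\log d$.
By Lemma~\ref{l:convex}, $g$ is concave and upper semicontinuous.
Equation \eqref{e:legendre} says that $\tau=g^*$, so $\tau^*=g$ by Fenchel duality.
Proposition~\ref{p:moran} and \eqref{e:upper} now give
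\[
 \tau^*=g\le f\le\tau^* .
\]
Since $f\ge0$ wherever it is finite, $g$ is finite on a compact interval.
By \eqref{e:legendre}, the endpoints of this interval are $\lim_{q\to\pm\infty}\tau(q)/q$.
This proves (b).

It remains to prove the formula in (a).
For $w\in\vartheta^k(a)$ put $\Pi_k(w)=\PP[w\triangleleft\tP^{2k}(a)]$.
There is $m$, independent of $k$, such that an occurrence of $w$ meets at most $m$ consecutive inflation words of level $k$.
So \eqref{e:renorm} gives $\mu[w]\le C\max_{v\in\Lang^m}\PP[w\triangleleft\tP^k(v)]$.
For large $k$, each $v\in\Lang^m$ occurs in $\tP^k(a)$ with probability bounded below.
Using \eqref{e:occur} for the other direction, we get
\[
 c\,\mu[w]\le\Pi_k(w)\le C\lambda^{2k}\mu[w].
\]
We claim that
\[
 \sum_{w\in\vartheta^k(a)}\Pi_k(w)^qe^{\tau(q)|w|}=e^{o(\lambda^k)} .
\]
The upper bound follows from \eqref{e:legendre}, since only $O(\lambda^k)$ lengths occur.
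For the lower bound, take a minimising pair in \eqref{e:legendre} and an optimal family of level $k$ over $a$.
It has at least $e^{h|w|-o(\lambda^k)}$ words $w$, and each has $\mu[w]=e^{-\alpha|w|+o(\lambda^k)}$ by \eqref{e:occur} and \eqref{e:super}.
As $|w|\ge c\lambda^k$ for all $w\in\vartheta^k(a)$, the claim implies that $t_k\to\tau(q)$.
\end{proof}

\section{Examples, counterexamples and applications}
\subsection{Failure without geometric compatibility}
The next two examples prove Theorem~\ref{t:counter}.
In the first, two slowly growing phases are always separated by a rapidly growing one, so they cannot be mixed.

\begin{example}[Proof of Theorem~\ref{t:counter}(a)]
Put $N=2^{100}$ and $H=\log N$.
Let $\A=\{a\}\sqcup\B\sqcup\C$, with $\#\B=N$ and $\#\C=N^2$, and fix $b\in\B$ and $c\in\C$.
Define a rule as follows.
\begin{itemize}
\item The letter $a$ is sent to $a^{100}\,b\,a^{100}\,c\,a^{100}$.
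\item A letter of $\B$ is sent to a uniformly chosen word of $\B^2$ with probability $1/2$, and otherwise to $aa$.
\item A letter of $\C$ is sent to a uniformly chosen word of $\C^2$ with probability $N^{-100}$, and otherwise to $aa$.
\end{itemize}
This rule is primitive.
Write $|u|_\B$ and $|u|_\C$ for the numbers of letters of $u$ in $\B$ and in $\C$.

\emph{Two estimates.}
We first show that every legal word satisfies
\begin{equation}\label{e:collar}
 \min(|u|_\B,|u|_\C)\le|u|_a/50 .
\end{equation}
We use induction on the level of an inflation word containing $u$; level $0$ is trivial.
Let $v$ be the word formed by the parents of the letters of $u$.
The case $|v|=1$ is clear.
Otherwise, each letter $a$ of $v$ contributes a prefix or a suffix of its image, possibly the whole image.
If this piece contains $b$ or $c$, then it contains at least $100$ letters $a$.
Obtain $v'$ from $v$ by deleting each end letter that equals $a$.
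Then
\[
 |u|_\B\le2|v'|_\B+\frac{|u|_a}{100},\qquad|u|_\C\le2|v'|_\C+\frac{|u|_a}{100},\qquad|u|_a\ge300|v'|_a,
\]
and \eqref{e:collar} for $u$ follows from \eqref{e:collar} for $v'$.

Next apply \eqref{e:renorm} with $k=1$ to $u\in\Lang^n$.
At most $n/100+1$ letters of $u$ in $\C$ come from images of $a$.
So at least $(|u|_\C-n/100-1)/2$ of the words $W_1,\dots,W_n$ lie in $\C^2$.
A union bound over the $2^n=N^{n/100}$ subsets of indices gives
\begin{equation}\label{e:costly}
 \mu[u]\le CN^{0.51n-50|u|_\C}.
\end{equation}

\emph{The multifractal spectrum.}
Let $\alpha\in[20H,22H]$ and suppose that $\ldim(\mu,x)=\alpha$.
By \eqref{e:costly}, all long central words $u$ of $x$ satisfy $|u|_\C\le0.46n$, where $n=|u|$.
Whichever term attains the minimum in \eqref{e:collar}, it follows that $|u|_\B+2|u|_\C\le1.02n$.
There are at most $3^nN^{1.02n}\le N^{1.04n}$ such words.
Hence $f(\alpha)\le1.04H$.

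\emph{The concave conjugate.}
Let $n=2^k$.
Every $u\in\B^n$ has $P_k(b,u)\ge N^{-1.01n}$, and every $u\in\C^n$ has $P_k(c,u)\ge N^{-102n}$.
By \eqref{e:occur},
\begin{equation}\label{e:lines}
 -\tau(q)\ge(1-1.01q)H\quad\text{and}\quad-\tau(q)\ge(2-102q)H\qquad(q\ge0).
\end{equation}
Averaging with weights $0.82$ and $0.18$ gives $q\alpha-\tau(q)\ge1.18H$ for $q\ge0$.
For $q\le0$, applying \eqref{e:costly} to the words of $\C^n$ gives $-\tau(q)\ge(2+49|q|)H$, so $q\alpha-\tau(q)\ge2H$.
Therefore
\[
 f(\alpha)\le1.04H<1.18H\le\tau^*(\alpha)\qquad\text{for all }\alpha\in[20H,22H].
\]

Finally, \eqref{e:costly} gives $S_n(1/50)\le C3^nN^{1.0102n}\le CN^{1.04n}$.
So $q\alpha-\tau(q)<1.5H$ at $q=1/50$.
By \eqref{e:lines}, this function exceeds $1.5H$ for small and for large $q>0$.
Its infimum is thus attained at some $q>0$, which means that $\alpha\in\partial\tau(q)$.
By Theorem~\ref{t:positive}(b), $\alpha$ is not an endpoint of $\partial\tau(q)$.
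Taking $\alpha=21H$ proves Theorem~\ref{t:counter}(a).
\end{example}

In the second example, the least likely words exist only at special lengths, because two markers are needed to exclude a more likely desubstitution.

\begin{example}[Proof of Theorem~\ref{t:counter}(b)]
Let $0<\rho<1/2$.
On the alphabet $\{\mathtt{a,l,r,e,g,c}\}$, consider the primitive rule
\begin{gather*}
 \mathtt a\mapsto\mathtt a^3\mathtt{ler}\mathtt a^3,\ \ \mathtt a^3\mathtt{lg}\mathtt a^3\ \text{ or }\ \mathtt a^3\mathtt{gr}\mathtt a^3,\qquad
 \mathtt g\mapsto\mathtt{gg},\ \mathtt{ee}\text{ or }\mathtt{cc},\\
 \mathtt e\mapsto\mathtt{ee}\text{ or }\mathtt{cc},\qquad
 \mathtt l\mapsto\mathtt{al},\qquad\mathtt r\mapsto\mathtt{ra},\qquad\mathtt c\mapsto\mathtt{aa}.
\end{gather*}
The choices for $\mathtt a$ and $\mathtt g$ are uniform.
The step $\mathtt e\mapsto\mathtt{cc}$ has probability $\rho$, and we call it \emph{rare}.

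\emph{Unlikely words.}
Consider an occurrence of $\mathtt lw\mathtt r$, with $w\in\{\mathtt e,\mathtt g,\mathtt c\}^+$, in the image of a word.
Images of $\mathtt a$ begin and end with $\mathtt a$.
So either the occurrence is $\mathtt{ler}$ inside an image of $\mathtt a$, or its parents spell $\mathtt lw'\mathtt r$ with $w'\in\{\mathtt e,\mathtt g\}^+$.
By induction on the level, no legal word of this form contains $\mathtt g$.
Thus, for $m=2^k$, the legal word $\mathtt l\mathtt c^m\mathtt r$ arises only from $\mathtt l\mathtt e^{m/2}\mathtt r$.
By \eqref{e:renorm},
\begin{equation}\label{e:rare}
 \mu[\mathtt l\mathtt c^m\mathtt r]\le\rho^{m/2}.
\end{equation}

\emph{Words of length $n=2^k-1$.}
Let $u\in\Lang^n$.
Take a derivation from $\mathtt a$, of level at least $k$, whose leaves contain an occurrence of $u$.
We call this occurrence the window.
A \emph{cluster} is a maximal connected set of nodes labelled $\mathtt e$ or $\mathtt g$; its top node is a child of an $\mathtt a$.
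Call a cluster \emph{enclosed} if its top node is the middle of $\mathtt a^3\mathtt{ler}\mathtt a^3$, and both neighbours $\mathtt l$ and $\mathtt r$ have descendants in the window.

We modify every cluster that is not enclosed, has its top at a positive level, and has descendants in the window.
If its top is an $\mathtt e$, delete the subtree of one neighbour $\mathtt l$ or $\mathtt r$ that has no descendant in the window.
In all cases, relabel the nodes of the cluster at positive levels by $\mathtt g$.
The result is again a derivation, and the window is unchanged.
Now every rare step above the window lies in an enclosed cluster.

A cluster with top at level $j\ge1$ contains at most $2^{j-1}$ rare steps and has at least $2^j$ leaves below it.
At most one enclosed cluster has a parent lying above the entire window.
For this cluster $2^j\le n$, so it contributes at most $2^{k-2}$ rare steps.
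For any other enclosed cluster, the window contains all leaves below three siblings $\mathtt a$ of its top node, and there are at least $3\cdot6^j$ of these.
For fixed $j$, these sets of leaves are disjoint.
The number of rare steps above the window is therefore at most
\[
 2^{k-2}+\sum_{j\ge1}\frac{2^{j-1}n}{3\cdot6^j}=\frac n3+\frac14 .
\]
The window has at most two ancestors at level $k$, and at most $n+2k$ ancestors at levels $1,\dots,k$.
Every step that is not rare has probability at least $1/3$.
By \eqref{e:occur},
\begin{equation}\label{e:notrare}
 \mu[u]\ge e^{-o(n)}\,3^{-n}\rho^{n/3}\qquad\text{uniformly for }u\in\Lang^n,\ n=2^k-1 .
\end{equation}

For $q<0$, the bounds \eqref{e:rare} and \eqref{e:notrare} give
\[
 \limsup_{n\to\infty}\frac{\log S_n(q)}n\ge\frac{|q|}2\log\frac1\rho,\qquad
 \liminf_{n\to\infty}\frac{\log S_n(q)}n\le\log6+|q|\Bigl(\log3+\frac13\log\frac1\rho\Bigr).
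\]
If $\frac16\log(1/\rho)>\log3+(\log6)/|q_0|$, the two limits differ for every $q\le q_0$.
\end{example}

\subsection{Explicit spectra for negative $q$}\label{ss:explicit}
By Theorem~\ref{t:main}, the multifractal spectrum in each example below is the concave conjugate of the stated $L^q$-spectrum.

\begin{example}
Let both letters $a$ and $b$ be sent to $st\in\{a,b\}^2$ with probability $p_{st}>0$.
By \eqref{e:renorm}, $\mu[u]\asymp\beta_0(u)+\beta_1(u)$, where $\beta_j(u)$ is the product of $p_{u_iu_{i+1}}$ over $i\equiv j\pmod2$.
For $q\ge0$ it follows that $\tau(q)=-\frac12\log\sum p_{st}^q$.

Let $q<0$, and let $\varrho$ be the spectral radius of the matrix $(p_{st}^{q/2})$.
Since $\mu[u]^q\le C(\beta_0(u)\beta_1(u))^{q/2}$, we have $S_n(q)\le C\varrho^n$.
The stationary Markov measure $\nu$ associated with this matrix is mixing, and $\nu[u]\asymp\varrho^{-n}(\beta_0(u)\beta_1(u))^{q/2}$.
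By the ergodic theorem for $S^2$, we have $\beta_0(u)/\beta_1(u)=e^{o(n)}$ on a set of words of $\nu$-measure at least $1/2$.
Hence $S_n(q)\ge e^{-o(n)}\varrho^n$, and $\tau(q)=-\log\varrho$.

In \cite[Example~5.1]{MR}, $p_{ab}=p_1$ and the other three probabilities equal $p_2>p_1$.
We obtain
\[
 \tau(q)=\begin{cases}
 -\tfrac12\log\bigl(p_1^q+3p_2^q\bigr),&q\ge0,\\[3pt]
 -\log\bigl(p_2^{q/2}+(p_1p_2)^{q/4}\bigr),&q\le0 .
 \end{cases}
\]

The compatible rule of \cite[Example~5.2]{MR} is obtained by applying $a\mapsto ab$, $b\mapsto ba$ to each realisation.
Every legal word other than the two alternating ones can be decoded in only one phase.
The alternating words decode to powers of $a$ and of $b$, which have comparable measures.
So the sums for this rule at length $2n$ are comparable to $S_n(q)$, and its spectrum is $\tau/2$.
The one-sided second derivatives of $\tau$ at $0$ are $-\frac3{32}\log^2(p_1/p_2)$ and $-\frac1{64}\log^2(p_1/p_2)$.
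Thus a compatible rule can have an $L^q$-spectrum that is not $C^2$.
\end{example}

\begin{example}[Random period doubling]
Let $a\mapsto ab$ with probability $p$, let $a\mapsto ba$ with probability $1-p$, and let $b\mapsto aa$.
We show that
\[
 \tau(q)=-\tfrac23\log\bigl(p^q+(1-p)^q\bigr)\qquad\text{for all }q\in\R .
\]
Equality for $q\ge0$, and the inequality $\ge$ for $q<0$, are proved in \cite{MR}.
Let $q<0$.

Each $w\in\vartheta^k(a)$ has a unique derivation from $a$, and the number of letters $a$ at each level is deterministic.
Hence
\[
 Z_k:=\sum_wP_k(a,w)^q=\bigl(p^q+(1-p)^q\bigr)^{(2/3+o(1))2^k}.
\]
Choosing $w$ with probability $P_k(a,w)^q/Z_k$ amounts to running the same rule with $p^q/(p^q+(1-p)^q)$ in place of $p$.
Fix $J$.
With probability tending to $1$ as $k\to\infty$, the words at levels $0,\dots,J-1$ of the derivation all contain $bb$.

An occurrence of $bb$ determines the cutting points, and each realisation determines its letter.
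So if $w'\in\vartheta(v')$ contains $bb$, then \eqref{e:renorm} gives $\mu[w']=\frac12\mu[v']P_1(v',w')$.
Let $v$ be the word at level $J$.
Applying this identity $J$ times and using \eqref{e:cheap}, we get
\[
 \mu[w]\le P_J(v,w)\le e^{C2^{k-J}}P_k(a,w).
\]
Therefore $S_{2^k}(q)\ge\frac12e^{-C|q|2^{k-J}}Z_k$ for large $k$.
Letting $k\to\infty$ and then $J\to\infty$ proves the remaining inequality.
\end{example}

Finally, the random Fibonacci substitution, given by $a\mapsto ab$ or $ba$ and $b\mapsto a$, is primitive and compatible.
We have no closed form for its spectrum.
For every choice of probabilities, however, Theorems~\ref{t:diff} and~\ref{t:main} show that $\tau$ exists as a limit on $\R$, is $C^1$ on $(0,\infty)$, and satisfies $f=\tau^*$.

\begin{thebibliography}{99}
\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 639--657.
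\bibitem{CJPS} N. Cuneo, V. Jak\v si\'c, C.-A. Pillet and A. Shirikyan, \emph{Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces}, Rev. Math. Phys. \textbf{31} (2019), 1950036.
\bibitem{DL} D. Damanik and D. Lenz, \emph{Linear repetitivity, I. Uniform subadditive ergodic theorems and applications}, Discrete Comput. Geom. \textbf{26} (2001), 411--428.
\bibitem{Fen} D.-J. Feng, \emph{Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices}, Israel J. Math. \textbf{170} (2009), 355--394.
\bibitem{FH} D.-J. Feng and W. Huang, \emph{Lyapunov spectrum of asymptotically sub-additive potentials}, Comm. Math. Phys. \textbf{297} (2010), 1--43.
\bibitem{FL} D.-J. Feng and K.-S. Lau, \emph{The pressure function for products of non-negative matrices}, Math. Res. Lett. \textbf{9} (2002), 363--378.
\bibitem{GL} C. Godr\`eche and J.~M. Luck, \emph{Quasiperiodicity and randomness in tilings of the plane}, J. Stat. Phys. \textbf{55} (1989), 1--28.
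\bibitem{Goh} P. Gohlke, \emph{Inflation word entropy for semi-compatible random substitutions}, Monatsh. Math. \textbf{192} (2020), 93--110.
\bibitem{GM} P. Gohlke and A. Mitchell, \emph{A classification of intrinsic ergodicity for recognisable random substitution systems}, arXiv:2411.06201.
\bibitem{GMRS} P. Gohlke, A. Mitchell, D. Rust and T. Samuel, \emph{Measure theoretic entropy of random substitution subshifts}, Ann. Henri Poincar\'e \textbf{24} (2023), 277--323.
\bibitem{GS} P. Gohlke and T. Spindeler, \emph{Ergodic frequency measures for random substitutions}, Studia Math. \textbf{255} (2020), 265--301.
\bibitem{Heu} Y. Heurteaux, \emph{Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998), 309--338.
\bibitem{Len} D. Lenz, \emph{Uniform ergodic theorems on subshifts over a finite alphabet}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 245--255.
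\bibitem{Mit} A. Mitchell, \emph{On word complexity and topological entropy of random substitution subshifts}, arXiv:2305.04817.
\bibitem{MR} A. Mitchell and A. Rutar, \emph{Multifractal analysis of measures arising from random substitutions}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2301.04958.
\end{thebibliography}
\end{document}
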